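\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[Associated varieties of irreducible modules]{Associated varieties of irreducible modules for simple vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
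\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Specm}{Specm}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $V$ be a simple, strongly finitely generated vertex operator algebra of CFT type. We show that the associated variety of an irreducible ordinary $V$-module need not equal that of $V$, and need not be irreducible or equidimensional. In fact, up to a factor of affine space, every closed cone occurs. We obtain this by determining the associated varieties of all irreducible ordinary modules for a twisted Heisenberg--Virasoro algebra with coefficients in a finite-dimensional local algebra. As an application, we find pairs of irreducible modules whose tensor product is zero. We also construct a simple self-contragredient vertex operator algebra with an irreducible $\NN$-gradable module whose associated variety is a proper subvariety of that of the algebra.
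\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Associated varieties are basic geometric invariants in representation theory, and irreducibility of a representation usually restricts them severely. For a semisimple Lie algebra, the associated variety of a simple module is equidimensional \cite{Ga}, and that of a primitive ideal is irreducible \cite{Jo}. For a vertex operator algebra $V$, Arakawa \cite{Ar1} used Zhu's Poisson algebra $R_V=V/C_2(V)$ \cite{Zh} to define an associated variety $X_V$, together with a closed subvariety $X_M\subseteq X_V$ for each $V$-module $M$. In this paper, we ask what restrictions hold for $X_M$ when $V$ is simple and $M$ is irreducible, and we show that up to a factor of affine space there are none.

The case $M=V$ has been studied intensively. Arakawa and Moreau conjectured that $X_V$ is equidimensional when $V$ is simple, strongly finitely generated, and positively graded \cite{AM}. For simple affine vertex algebras at rational levels there are explicit conjectures for $X_V$ \cite{SYZ}, and the varieties in type $A$ have been determined and found to be irreducible \cite{TA}. For recent general results on $X_V$, see \cite{DGRZ, Ri}. Less is known for other modules. Every non-zero module for a simple vertex operator algebra is faithful, so one might expect that $X_M=X_V$ always. This holds trivially if $V$ is $C_2$-cofinite, and it holds for irreducible ordinary modules of simple affine vertex algebras at admissible levels \cite{Ar2}. A weaker expectation, which would extend both Gabber's theorem and the Arakawa--Moreau conjecture, is that $X_M$ is equidimensional for irreducible $M$. Our first main result shows that both statements are false:

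\begin{thm}\label{thm:main1}
Let $Z\subseteq\CC^n$ be any non-empty Zariski closed cone. Then there is a simple vertex operator algebra $V$ of CFT type, freely generated by finitely many fields of weights $1$ and $2$, and an irreducible ordinary $V$-module $M$, such that $X_M\neq X_V$ and
\begin{equation*}
X_M\cong Z\times\CC^N
\end{equation*}
for some $N\in\NN$.
\end{thm}

For instance, there is such a $V$ with $X_V=\CC^{12}$ and an irreducible module whose variety has two components, of dimensions $10$ and $9$ (Example \ref{ex:six}).

To prove Theorem \ref{thm:main1}, we attach a simple vertex operator algebra $V_B$ to each finite-dimensional commutative local $\CC$-algebra $B$. Its associated variety is $B^*\times B$, and its irreducible ordinary modules $\cL(h,\mu)$ are labeled by $h\in B^*$ and $\mu\in B$. We compute all of their associated varieties. Let $\eps:B\rightarrow\CC$ be the quotient by the maximal ideal.

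\begin{thm}\label{thm:main2}
Let $M=\cL(h,\mu)$ be an irreducible ordinary $V_B$-module.
\begin{enumerate}
\item If $\eps(\mu)=-k-1$ for some $k\in\ZZ_+$, then
\begin{equation*}
X_M=B^*\times\lbrace x\in B\,\vert\,x^k\in(\mu+k+1)B\rbrace.
\end{equation*}
\item In all other cases, $X_M=X_{V_B}$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main1} follows because any system of homogeneous equations of degree $k$ can be written as the single equation $x^k=0$ in a suitable algebra $B$.

When $B=\CC$, the algebra $V_B$ comes from the twisted Heisenberg--Virasoro Lie algebra \cite{ACKP} at level zero, and the closest earlier work concerns this case. Billig \cite{Bi} determined the structure of the Verma modules. Adamovi\'c and Radobolja \cite{AR} gave a free field realization, expressed singular vectors as Schur polynomials, and computed fusion rules. We use the $B$-valued versions of their realization and of their singular vectors. Virasoro algebras with coefficients in a commutative algebra appear for example in \cite{Sa}. The new point is that for $B\neq\CC$, these singular vectors reduce modulo $C_2$ to arbitrary non-linear equations.

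As an application, the same singular vectors force certain tensor products of irreducible modules to vanish:

\begin{thm}\label{thm:main3}
Suppose $\eps(\mu)=-k-1$ with $k\in\ZZ_+$ and $\eps(\mu')\notin\lbrace 0,1,\ldots,k-1\rbrace$. Then every logarithmic intertwining operator of type $\binom{N}{\cL(h',\mu')\,\cL(h,\mu)}$, where $N$ is a lower-bounded generalized $V_B$-module, is zero. In particular, the tensor product of the contragredient module $V_B'$ with itself is zero in the category of such modules.
\end{thm}

The algebras $V_B$ are not self-contragredient. Our last result shows that this hypothesis does not restore the equality $X_M=X_V$ for $\NN$-gradable modules:

\begin{thm}\label{thm:main4}
There is a simple self-contragredient vertex operator algebra $V$ of CFT type, freely generated by fields of weights $1,1,2,2,2,2$, and an irreducible $\NN$-gradable $V$-module $M$ such that $X_M$ is contained in a hypersurface of $X_V=\CC^6$.
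\end{thm}

We emphasize that we neither prove nor disprove the Arakawa--Moreau conjecture itself, since $X_V$ is an affine space in all of our examples. We also do not know whether $X_M=X_V$ holds when $V$ is simple and self-contragredient and $M$ is ordinary.

The paper is organized as follows. Section \ref{sec:prelim} recalls associated varieties and gives a simplicity criterion. We construct $V_B$ in Section \ref{sec:VB} and describe its irreducible modules in Section \ref{sec:irreducible}. We prove Theorems \ref{thm:main1} and \ref{thm:main2} in Section \ref{sec:varieties}, Theorem \ref{thm:main3} in Section \ref{sec:tensor}, and Theorem \ref{thm:main4} in Section \ref{sec:self_dual}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and write $\NN=\ZZ_{\geq 0}$ and $\ZZ_+=\ZZ_{\geq 1}$. For general facts about vertex algebras we refer to \cite{Ka, LL}. We write $Y(a,z)=\sum_{n\in\ZZ}a_{(n)}z^{-n-1}$ and $[a_\lambda b]=\sum_{n\geq 0}\frac{\lambda^n}{n!}a_{(n)}b$, and we use $\partial$ for the translation operator. For homogeneous $a$, we also set $a_n=a_{(n+\mathrm{wt}\,a-1)}$.

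Let $V$ be a vertex operator algebra of CFT type, that is, $V=\bigoplus_{n\in\NN}V_n$ with $V_0=\CC\vac$. A weak $V$-module $M$ is \textit{$\NN$-gradable} if $M=\bigoplus_{n\in\NN}M(n)$ with $a_mM(n)\subseteq M(n-m)$ for homogeneous $a$. It is \textit{ordinary} if it is a direct sum of finite-dimensional $L_0$-eigenspaces whose eigenvalues are bounded below in each coset of $\CC/\ZZ$. For a weak module $M$, set
\begin{equation*}
C_2(M)=\mathrm{span}\lbrace a_{(-2)}w\,\vert\,a\in V,\,w\in M\rbrace,\qquad\ov{M}=M/C_2(M).
\end{equation*}
Note that $a_{(-n)}M\subseteq C_2(M)$ for all $n\geq 2$. The space $R_V=\ov{V}$ is a Poisson algebra and $\ov{M}$ is a Poisson $R_V$-module, with $\ov{a}\cdot\ov{w}=\ov{a_{(-1)}w}$ and $\lbrace\ov{a},\ov{w}\rbrace=\ov{a_{(0)}w}$ \cite{Zh, Ar1}.

\begin{defi}
The \textit{associated variety} of $V$ is $X_V=\Specm R_V$. The associated variety of $M$ is the zero set $X_M\subseteq X_V$ of the ideal $\Ann_{R_V}\ov{M}$.
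\end{defi}

If $V$ is freely generated, then $R_V$ is the polynomial ring on the images of the generators. Indeed, the associated graded algebra of $V$ for Li's filtration is generated by $R_V$ as a differential algebra \cite{Li2}, so a relation in $R_V$ would make the graded dimension of $V$ too small.

The following spanning results are standard; we include the short proofs.

\begin{lem}\label{lem:span}
Suppose $V$ is strongly generated by a set $\cG$ of homogeneous vectors of positive weight, and let $M$ be a weak $V$-module.
\begin{enumerate}
\item $C_2(M)$ is spanned by the vectors $g_{(-n)}w$ with $g\in\cG$, $n\geq 2$, and $w\in M$.
\item If $M$ is $\NN$-gradable and generated by $M(0)$, then $M$ is spanned by the vectors $g^1_{n_1}\cdots g^s_{n_s}w$ with $g^i\in\cG$, $n_i<0$, and $w\in M(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $g\in\cG$, homogeneous $a\in V$, and $j\geq 1$, we have the iterate formula
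\begin{equation}\label{eqn:iterate}
(g_{(-j)}a)_{(n)}=\sum_{i\geq 0}\binom{j+i-1}{i}\left(g_{(-j-i)}a_{(n+i)}-(-1)^ja_{(n-j-i)}g_{(i)}\right).
\end{equation}
Moreover, the commutator of a mode of $g$ with a mode of $a$ is a linear combination of modes of the vectors $g_{(s)}a$, $s\geq 0$. These vectors, and $a$ itself, have smaller weight than $g_{(-j)}a$.

(1) Let $N\subseteq C_2(M)$ be the indicated span. We show by induction on $\mathrm{wt}\,b$ that $b_{(n)}M\subseteq N$ for $n\leq-2$. We may take $b=g_{(-j)}a$. Each term in \eqref{eqn:iterate} maps $M$ into $N$, either by definition or by induction, except possibly $g_{(-1)}a_{(n)}$. This term equals $a_{(n)}g_{(-1)}+\sum_{s\geq 0}(-1)^s(g_{(s)}a)_{(n-1-s)}$, so the induction hypothesis applies to it too.

(2) Let $N$ be the indicated span. By \cite[Proposition 4.5.6]{LL}, $M$ is spanned by the vectors $b_{(n)}w$ with $b\in V$ and $w\in M(0)$, and we show by induction on $\mathrm{wt}\,b$ that these lie in $N$. The first terms in \eqref{eqn:iterate} send $w$ into $N$ because $g_{(-j-i)}$ raises degrees. For the second terms, either $g_{(i)}w\in M(0)$, or else $g_{(i)}$ raises degrees and we commute it to the left. In both cases we conclude by induction.
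\end{proof}

We will apply the next criterion twice.

\begin{lem}\label{lem:simple}
Suppose $V$ is strongly generated by homogeneous vectors $y^1,\ldots,y^r,x^1,\ldots,x^r$ of positive weight such that:
\begin{enumerate}
\item[(a)] $[x^i{}_\lambda x^j]=0$.
\item[(b)] $[y^i{}_\lambda y^j]\in\CC[\lambda]\vac+\sum_l\CC[\lambda,\partial]y^l$.
\item[(c)] There are $d_i\in\ZZ_+$ such that the coefficients of $[y^i{}_\lambda x^j]-\delta_{i,j}\lambda^{d_i}\vac$ are differential polynomials in $x^1,\ldots,x^r$ without constant term.
\end{enumerate}
Then $V$ is simple and freely generated by these vectors.
\end{lem}
\begin{proof}
Let $A$ be the polynomial ring on symbols $x^i_{(-n)}$, $n\geq 1$, let $\fm$ be the ideal they generate, and let $\cP$ be the polynomial ring over $A$ on symbols $y^i_{(-n)}$, $n\geq 1$. We grade $\cP$ by conformal weight. Define $\ev:\cP\rightarrow V$ by ordering each monomial in a fixed way, with the $y$-modes on the left, and applying it to $\vac$.

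By (b), reordering the $y$-modes changes a monomial by terms of lower $y$-degree. By (a), the modes of vectors in $\ev(A)$ act on $\ev(A)$ by multiplication, the non-negative modes acting by zero. By (c), the commutator of such a mode with a $y$-mode is a linear combination of modes of vectors in $\ev(A)$. So the image of $\ev$ is stable under the negative modes of all generators, and $\ev$ is surjective. Condition (c) also gives
\begin{equation}\label{eqn:yx_comm}
[y^i_{(l)},x^j_{(m)}]=\delta_{i,j}\delta_{l+m,d_i-1}\,l(l-1)\cdots(l-d_i+1)+(\text{modes of vectors in }\ev(\fm)).
\end{equation}

We claim that if $F\in\cP$ is non-zero and homogeneous, then the ideal generated by $\ev(F)$ contains $\vac$. This will prove the lemma, since ideals of $V$ are graded.

First suppose $F$ has $y$-degree $d\geq 1$. Let $F_d$ be its part of $y$-degree $d$, and let $F_d^0$ be the part of $F_d$ of least $x$-degree. Choose $i$ and $n$ such that $F_d^0$ involves $y^i_{(-n)}$, and put $m=n+d_i-1$. Commuting $x^i_{(m)}$ to the right, we get $x^i_{(m)}\ev(F)=\ev(F')$, where $F'$ is homogeneous and equals $\Theta F_d$ up to terms of $y$-degree less than $d-1$. Here $\Theta$ is an $A$-linear derivation of $\cP$ with coefficients in $A$, and by \eqref{eqn:yx_comm} it reduces modulo $\fm$ to a non-zero multiple of $\partial/\partial y^i_{(-n)}$. Looking at terms of least $x$-degree shows that $\Theta F_d\neq 0$. By induction on $d$, we may thus assume $F\in A$.

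Now let $e$ be the least degree of a monomial in $F$. If $e=0$, then $F$ is constant by homogeneity and we are done. Otherwise, choose a variable $x^i_{(-n)}$ occurring in the degree-$e$ part of $F$. The mode $y^i_{(n+d_i-1)}$ annihilates $\vac$, so it acts on $\ev(A)$ through a derivation of $A$. By \eqref{eqn:yx_comm}, this derivation reduces modulo $\fm$ to a non-zero multiple of $\partial/\partial x^i_{(-n)}$. It therefore sends $F$ to a non-zero homogeneous polynomial with least degree $e-1$, and the claim follows by induction on $e$.
\end{proof}

\section{The vertex operator algebra \texorpdfstring{$V_B$}{VB}}\label{sec:VB}

In this section and the next three, $B$ is a finite-dimensional commutative local $\CC$-algebra with residue map $\eps:B\rightarrow\CC$. Thus $b\in B$ is a unit if and only if $\eps(b)\neq 0$. The dual space $B^*$ is a $B$-module with $(a\xi)(b)=\xi(ab)$, and $\Tr(b)$ denotes the trace of multiplication by $b$ on $B$. We fix dual bases $\lbrace b_i\rbrace$ of $B$ and $\lbrace\xi^i\rbrace$ of $B^*$.

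Let $\fg$ be the Lie algebra spanned by a central element $1$ and elements $L_n(a)$, $I_n(\xi)$, $n\in\ZZ$, which depend linearly on $a\in B$ and $\xi\in B^*$, with
\begin{equation}\label{eqn:brackets}
\begin{aligned}
[L_m(a),L_n(b)] & =(m-n)L_{m+n}(ab)+\frac{m^3-m}{6}\Tr(ab)\,\delta_{m+n,0},\\
[L_m(a),I_n(\xi)] & =-nI_{m+n}(a\xi)+(m^2+m)\,\xi(a)\,\delta_{m+n,0},\\
[I_m(\xi),I_n(\eta)] & =0.
\end{aligned}
\end{equation}
Since $B$ is commutative and associative, the Jacobi identity reduces to that of the twisted Heisenberg--Virasoro algebra. We only consider $\fg$-modules on which $1$ acts as the identity.

Let $V_B$ be the $\fg$-module induced from a vector $\vac$ annihilated by $L_n(a)$ for $n\geq-1$ and by $I_n(\xi)$ for $n\geq 0$. As usual \cite{Ka, LL}, $V_B$ is a vertex algebra strongly generated by the vectors $L(a)=L_{-2}(a)\vac$ and $I(\xi)=I_{-1}(\xi)\vac$, and its weak modules are the $\fg$-modules in which each vector is annihilated by all modes of sufficiently large index. The vector $L(1)$ makes $V_B$ a vertex operator algebra of CFT type with central charge $2\dim B$, in which $L(a)$ and $I(\xi)$ have weights $2$ and $1$.

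\begin{prop}\label{prop:VB_simple}
The vertex operator algebra $V_B$ is simple and freely generated by the vectors $L(b_i)$ and $I(\xi^i)$. In particular, $X_{V_B}=B^*\times B$.
\end{prop}
\begin{proof}
By \eqref{eqn:brackets}, $[L(a)_\lambda I(\xi)]=(\partial+\lambda)I(a\xi)+\lambda^2\xi(a)\vac$. So Lemma \ref{lem:simple} applies with $y^i=L(b_i)$, $x^i=I(\xi^i)$, and $d_i=2$.
\end{proof}

Here we regard $\ov{L(a)}$ and $\ov{I(\xi)}$ as the functions $(\tau,x)\mapsto\tau(a)$ and $(\tau,x)\mapsto\xi(x)$ on $B^*\times B$.

We will also need a free field realization, which for $B=\CC$ is that of \cite{AR}. Let $\cH$ be the Heisenberg vertex operator algebra generated by weight-one vectors $\alpha(\xi)$, $\xi\in B^*$, and $\beta(a)$, $a\in B$, where the $\alpha(\xi)$ commute with each other, the $\beta(a)$ commute with each other, and $[\beta(a)_\lambda\alpha(\xi)]=\lambda\,\xi(a)\vac$.

\begin{prop}\label{prop:free_field}
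There is a vertex algebra homomorphism $V_B\rightarrow\cH$ such that
\begin{equation*}
I(\xi)\mapsto\alpha(\xi),\qquad L(a)\mapsto\sum_i\alpha(\xi^i)_{(-1)}\beta(ab_i)-\partial\beta(a).
\end{equation*}
\end{prop}
\begin{proof}
Set $q(a)=\sum_i\alpha(\xi^i)_{(-1)}\beta(ab_i)$. Wick's theorem gives
\begin{gather*}
[q(a)_\lambda\alpha(\xi)]=(\partial+\lambda)\alpha(a\xi),\qquad[q(a)_\lambda\beta(b)]=(\partial+\lambda)\beta(ab),\\
[q(a)_\lambda q(b)]=(\partial+2\lambda)q(ab)+\frac{\lambda^3}{6}\Tr(ab)\vac.
\end{gather*}
In addition, $-[\partial\beta(a)_\lambda\alpha(\xi)]=\lambda^2\xi(a)\vac$ and
\begin{equation*}
[q(a)_\lambda\partial\beta(b)]+[\partial\beta(a)_\lambda q(b)]=\left((\partial+\lambda)^2-\lambda^2\right)\beta(ab)=(\partial+2\lambda)\partial\beta(ab).
\end{equation*}
Together these are the relations \eqref{eqn:brackets}.
\end{proof}

\section{Irreducible \texorpdfstring{$V_B$}{VB}-modules}\label{sec:irreducible}

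For $h\in B^*$ and $\mu\in B$, let $\cV(h,\mu)$ be the Verma module generated by a vector $v$ that is annihilated by all $L_n(a)$ and $I_n(\xi)$ with $n>0$ and satisfies
\begin{equation*}
L_0(a)v=h(a)v,\qquad I_0(\xi)v=\xi(\mu)v.
\end{equation*}
It has a unique irreducible quotient $\cL(h,\mu)$, and we use $v$ also for the generator of this quotient. Since the zero modes in \eqref{eqn:brackets} commute, the modules $\cL(h,\mu)$ are precisely the irreducible ordinary $V_B$-modules. Note that $I_0(\xi)$ is central in $\fg$, so it acts by $\xi(\mu)$ on all of $\cV(h,\mu)$.

Let $\fg_-$ be the span of all $L_{-n}(a)$ and $I_{-n}(\xi)$ with $n\geq 1$, let $\fn\subseteq\fg_-$ be the span of the $L_{-n}(a)$, and let $P$ be the polynomial ring generated by the $I_{-n}(\xi)$. Then
\begin{equation*}
\cV(h,\mu)=U(\fg_-)v=U(\fn)\otimes Pv.
\end{equation*}
Set $x_n=\sum_ib_i\otimes I_{-n}(\xi^i)\in B\otimes P$, so that $\xi(x_n)=I_{-n}(\xi)$. For $m\geq 0$ and $f\in P$, the relations \eqref{eqn:brackets} give
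\begin{equation}\label{eqn:L_on_P}
L_m(a)fv=\left(D_m(a)f+\delta_{m,0}h(a)f\right)v,
\end{equation}
where $D_m(a)$ is the derivation of $P$, extended $B$-linearly to $B\otimes P$, such that
\begin{equation*}
D_m(a)x_n=\begin{cases} n\,a\,x_{n-m} & \text{if } n>m,\\ m(\mu+m+1)a & \text{if } n=m,\\ 0 & \text{if } n<m.\end{cases}
\end{equation*}

These derivations become simpler in terms of the Schur polynomials $S_j\in B\otimes P$ defined by
\begin{equation*}
E(z)=\exp\bigg(\sum_{n\geq 1}\frac{x_n}{n}z^n\bigg)=\sum_{j\geq 0}S_jz^j,
\end{equation*}
with $S_j=0$ for $j<0$. Since $S_j-\frac{1}{j}x_j$ is a polynomial in $x_1,\ldots,x_{j-1}$, the elements $\xi^i(S_j)$, $j\geq 1$, freely generate $P$. Let $\Sigma\subseteq P$ be the span of all $\xi(S_j)$ such that $j\geq 1$ and $\xi$ vanishes on $(\mu+j+1)B$. Thus $\Sigma=0$ unless $\eps(\mu)=-k-1$ for some $k\in\ZZ_+$, and in that case only $j=k$ contributes. Let $\fa\subseteq P$ be the ideal generated by $\Sigma$, and set $Q=P/\fa$.

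\begin{lem}\label{lem:Schur}
The following hold:
\begin{enumerate}
\item The space $\Sigma v$ is annihilated by the positive modes of $\fg$ and is stable under the zero modes. In particular, the derivations $D_m(a)$ act on $Q$.
\item The only elements of $Q$ annihilated by all $D_m(a)$ with $m\geq 1$ are the constants.
\end{enumerate}
\end{lem}
\begin{proof}
For $m\geq 1$, we have
\begin{equation*}
D_m(a)E(z)=aE(z)\bigg((\mu+m+1)z^m+\sum_{n>m}x_{n-m}z^n\bigg)=az^m\left(\mu+m+1+z\frac{d}{dz}\right)E(z).
\end{equation*}
Extracting the coefficient of $z^j$, we get
\begin{equation}\label{eqn:D_on_S}
D_m(a)S_j=(\mu+j+1)\,a\,S_{j-m}.
\end{equation}
Similarly, $D_0(a)S_j=j\,a\,S_j$. Since $I_m(\xi)$ annihilates $Pv$ for $m\geq 1$, and since $(\mu+j+1)B$ is an ideal of $B$, this proves (1).

For (2), note that $Q$ is the ring of polynomial functions in vector variables $S_j\in(\mu+j+1)B$, $j\geq 1$. If $f\in Q$ is not constant, let $j$ be maximal such that $f$ involves $S_j$. By \eqref{eqn:D_on_S}, $D_j(a)f$ is the derivative of $f$ with respect to $S_j$ in the direction $(\mu+j+1)a$. This is non-zero for some $a$.
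\end{proof}

We now describe $\cL(h,\mu)$, treating two cases separately.

\begin{thm}\label{thm:irreducible}
If $\eps(\mu)\notin\NN$, then the maximal proper submodule of $\cV(h,\mu)$ is $U(\fg_-)\Sigma v$. Thus $\cL(h,\mu)=U(\fn)\otimes Qv$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Schur}(1), $U(\fg_-)\Sigma v=U(\fn)\otimes\fa v$ is a submodule. Let $M=U(\fn)\otimes Qv$ be the quotient. We must show that any non-zero submodule $N\subseteq M$ contains $v$.

Filter $M$ using the Poincar\'e--Birkhoff--Witt filtration of $U(\fn)$, so that the associated graded space is $\Sym(\fn)\otimes Q$. Each $I_m(\xi)$ preserves this filtration and acts on the associated graded space through its action on $Qv$, which is zero for $m\geq 1$. So for $m\geq 1$, $I_m(\xi)$ lowers the filtration degree by one. The induced map on $\Sym(\fn)\otimes Q$ is the $Q$-linear derivation that sends $L_{-n}(a)$ to the element of $Q$ by which
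\begin{equation*}
[I_m(\xi),L_{-n}(a)]=mI_{m-n}(a\xi)-(n^2-n)\xi(a)\delta_{m,n}
\end{equation*}
acts on $Qv$. This element is $0$ if $n<m$, and it is $m\,\xi((\mu-m+1)a)$ if $n=m$.

Choose a non-zero $w\in N$ of least filtration degree $d$, and suppose $d\geq 1$. Let $m$ be maximal such that the symbol of $w$ involves one of the variables $L_{-m}(b_i)$. Since $\eps(\mu)\neq m-1$, the element $\mu-m+1$ is a unit. So for a suitable $\xi$, the derivation induced by $I_m(\xi)$ acts on the symbol of $w$ as the partial derivative with respect to this variable. Then $I_m(\xi)w$ is a non-zero vector of $N$ of degree $d-1$, which is a contradiction.

Thus $N\cap Qv\neq 0$. This space is stable under the operators $L_m(a)$, $m\geq 1$, which lower conformal weights, so it contains a non-zero vector annihilated by all of them. By \eqref{eqn:L_on_P} and Lemma \ref{lem:Schur}(2), this vector is a multiple of $v$.
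\end{proof}

For $\mu\in B$ and $\eta\in B^*$, let $\cF(\eta,\mu)$ be the Fock module for $\cH$ generated by a vector $v$ such that $\alpha(\xi)_0v=\xi(\mu)v$ and $\beta(a)_0v=\eta(a)v$. It is a $V_B$-module by Proposition \ref{prop:free_field}.

\begin{prop}\label{prop:Fock}
If $\eps(\mu)\in\NN$, then there is $\eta\in B^*$ such that $\cL(h,\mu)$ is isomorphic to the $V_B$-submodule of $\cF(\eta,\mu)$ generated by $v$.
\end{prop}
\begin{proof}
The vector $v$ is annihilated by the positive modes of $\fg$, and $L_0(a)v=\eta((\mu+1)a)v$. Since $\mu+1$ is a unit, we can take $\eta=(\mu+1)^{-1}h$. Then $v$ generates a quotient of $\cV(h,\mu)$, and it remains to show that every non-zero $V_B$-submodule of $\cF(\eta,\mu)$ contains $v$.

Such a submodule contains a non-zero vector $w$ annihilated by all positive modes of $\fg$. The operators $I_m(\xi)=\alpha(\xi)_m$, $m\geq 1$, span the partial derivatives with respect to the variables $\beta(b_i)_{-m}$, so $w=fv$ for some $f\in P$. Because $\eps(\mu)\in\NN$, we have $\fa=0$. Thus \eqref{eqn:L_on_P} and Lemma \ref{lem:Schur}(2) show that $f$ is constant.
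\end{proof}

\section{Associated varieties}\label{sec:varieties}

In this section, we compute the annihilator of $\ov{\cL(h,\mu)}$ in $R=R_{V_B}=\CC[B^*\times B]$. Theorem \ref{thm:main2} follows from the next result by taking zero sets.

\begin{thm}\label{thm:annihilator}
Let $M=\cL(h,\mu)$. If $\eps(\mu)=-k-1$ for some $k\in\ZZ_+$, then $\Ann_R\ov{M}$ is generated by the functions
\begin{equation}\label{eqn:ann_gens}
(\tau,x)\mapsto\xi(x^k),\qquad\text{where }\xi\in B^*\text{ vanishes on }(\mu+k+1)B.
\end{equation}
Otherwise, $\Ann_R\ov{M}=0$.
\end{thm}
\begin{proof}
Let $\fc\subseteq\fg_-$ be the span of the $L_{-n}(a)$ with $n\geq 3$ and the $I_{-n}(\xi)$ with $n\geq 2$. By Lemma \ref{lem:span}(1), $C_2(N)=\fc N$ for any weak $V_B$-module $N$. By \eqref{eqn:brackets}, $\fc$ contains $[\fg_-,\fg_-]$, so
\begin{equation}\label{eqn:Verma_C2}
\ov{\cV(h,\mu)}\cong U(\fg_-)/\fc U(\fg_-)=\Sym(\fg_-/\fc)=R\otimes\Sym(B).
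\end{equation}
Here $R$ is generated by the images of the $L_{-2}(a)$ and $I_{-1}(\xi)$, and the second factor by the images of the $L_{-1}(a)$. Moreover, $R$ acts by multiplication.

Suppose first that $\eps(\mu)\notin\NN$. By Theorem \ref{thm:irreducible}, $\ov{M}$ is the quotient of \eqref{eqn:Verma_C2} by the ideal generated by the image of $\Sigma$. Modulo $\fc$, the series $E(z)$ becomes $\exp(x_1z)$, so $S_k$ becomes $x_1^k/k!$. Thus the image of $\Sigma$ is the span of the functions \eqref{eqn:ann_gens} if $\eps(\mu)=-k-1$ with $k\in\ZZ_+$, and it is zero otherwise. If $\mathfrak{j}\subseteq R$ is the ideal generated by this image, then $\ov{M}\cong(R/\mathfrak{j})\otimes\Sym(B)$, whose annihilator is $\mathfrak{j}$.

Now suppose $\eps(\mu)\in\NN$, and embed $M$ in $\cF=\cF(\eta,\mu)$ as in Proposition \ref{prop:Fock}. For $x\in B$ and $\pi\in B^*$, let $\varphi:\cF\rightarrow\CC$ evaluate polynomials in the negative Heisenberg modes by
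\begin{equation*}
\alpha(\xi)_{-1}\mapsto\xi(x),\qquad\beta(a)_{-1}\mapsto\pi(a),\qquad\alpha(\xi)_{-n},\ \beta(a)_{-n}\mapsto 0\quad(n\geq 2).
\end{equation*}
By Lemma \ref{lem:span}(1) for $\cH$, the functional $\varphi$ vanishes on $u_{(-2)}\cF$ for all $u\in\cH$, and in particular on $C_2(M)$. It is an eigenfunctional for $R_\cH$, and so by Proposition \ref{prop:free_field},
\begin{equation*}
\varphi(I_{-1}(\xi)w)=\xi(x)\varphi(w),\qquad\varphi(L_{-2}(a)w)=\sum_i\xi^i(x)\pi(ab_i)\varphi(w)=(x\pi)(a)\varphi(w).
\end{equation*}
Since $\varphi(v)=1$, every $f\in\Ann_R\ov{M}$ vanishes at $(x\pi,x)$. These points include all $(\tau,x)$ such that $x$ is a unit, so they are dense in $B^*\times B$. Hence $f=0$.
\end{proof}

\begin{rem}
By \eqref{eqn:Verma_C2}, $\ov{M}$ is a commutative $R$-algebra with identity $\ov{v}$, so $\Ann_R\ov{M}=\Ann_R\ov{v}$. Thus $X_M$ is also the set of points at which the localization of $\ov{M}$ is non-zero, although $\ov{M}$ need not be finitely generated over $R$.
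\end{rem}

We can now realize arbitrary cones.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Set $U=\CC^n$. After raising homogeneous equations for $Z$ to suitable powers, we may assume that $Z$ is the zero set of a subspace $F\subseteq\Sym^k(U^*)$ for some $k\geq 2$. Let $F^\perp\subseteq\Sym^k(U)$ be its annihilator, and define the graded local algebra
\begin{equation*}
B=\Sym(U)\bigg/\bigg(F^\perp\oplus\bigoplus_{j>k}\Sym^j(U)\bigg)=B_0\oplus B_1\oplus\cdots\oplus B_k.
\end{equation*}
Then $B_0=\CC$ and $B_1=U$.

Let $x\in B$ have homogeneous components $u_0,u_1,\ldots,u_k$. If $x^k=0$, then $u_0=0$. If $u_0=0$, then $x^k$ is the image of $u_1^k$ in $\Sym^k(U)/F^\perp$, and this vanishes if and only if $f(u_1)=0$ for all $f\in F$. Therefore
\begin{equation*}
\lbrace x\in B\,\vert\,x^k=0\rbrace=Z\times B_2\times\cdots\times B_k.
\end{equation*}
Now take $V=V_B$ and $M=\cL(h,-k-1)$ for any $h\in B^*$. By Proposition \ref{prop:VB_simple} and Theorem \ref{thm:main2}, $V$ has the required properties and
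\begin{equation*}
X_M=B^*\times Z\times B_2\times\cdots\times B_k\subsetneq B^*\times B=X_V.\qedhere
\end{equation*}
\end{proof}

\begin{exam}\label{ex:six}
Let $B=\CC[e_1,e_2,e_3]/(e_1^2,e_1e_2,e_2^2,e_3^2)$, which has basis $1$, $e_1$, $e_2$, $e_3$, $e_1e_3$, $e_2e_3$. Since
\begin{equation*}
(t_1e_1+t_2e_2+t_3e_3)^2=2t_1t_3\,e_1e_3+2t_2t_3\,e_2e_3,
\end{equation*}
we get $X_{\cL(h,-3)}\cong Z\times\CC^8$, where $Z\subseteq\CC^3$ is the union of the plane $t_3=0$ and the line $t_1=t_2=0$. So this variety has irreducible components of dimensions $10$ and $9$, while $X_{V_B}=\CC^{12}$.
\end{exam}

Another consequence is that associated varieties are not preserved by taking contragredients in the sense of \cite{FHL}:

\begin{cor}\label{cor:contragredient}
We have $\cL(h,\mu)'\cong\cL(h,-\mu-2)$. In particular, $V_B'\cong\cL(0,-2)$, and its associated variety $B^*\times\lbrace 0\rbrace$ has half the dimension of $X_{V_B}$.
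\end{cor}
\begin{proof}
The contragredient of an irreducible ordinary module is irreducible and ordinary. By \eqref{eqn:brackets}, $L_1(1)L(a)=0$ and $L_1(1)I(\xi)=2\xi(1)\vac$. So by the definition of the contragredient action, $L_0(a)$ and $I_0(\xi)$ act on the lowest weight space of $\cL(h,\mu)'$ by $h(a)$ and $-\xi(\mu)-2\xi(1)$. For the second assertion, use $V_B\cong\cL(0,0)$ and the case $k=1$ of Theorem \ref{thm:main2}.
\end{proof}

\section{Vanishing of tensor products}\label{sec:tensor}

Here we prove Theorem \ref{thm:main3}. We use the notions of generalized module and logarithmic intertwining operator from \cite{HLZ}. A generalized module is \textit{lower bounded} if its conformal weights are bounded below in each coset of $\CC/\ZZ$.

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Set $M_1=\cL(h',\mu')$ and $M_2=\cL(h,\mu)$, and suppose $\cY$ is a non-zero intertwining operator of type $\binom{N}{M_1\,M_2}$. Then the intertwining map $w_1\otimes w_2\mapsto\cY(w_1,1)w_2$ is non-zero \cite{HLZ}. Write $p_\Delta$ for the projection to conformal weight $\Delta$. Since $N$ is lower bounded, there is a weight $\Delta$ such that
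\begin{equation*}
\varphi(w_1\otimes w_2)=p_\Delta\left(\cY(w_1,1)w_2\right)
\end{equation*}
is not identically zero, while $p_{\Delta-j}\circ\cY(\cdot,1)=0$ for all $j\geq 1$.

We abbreviate $I_n=I_n(\eps)$, where $\eps\in B^*$ is the residue map. For $j\geq 1$, apply $p_\Delta$ to the commutator formula
\begin{equation*}
I_{-j}\cY(w_1,1)w_2=\cY(w_1,1)I_{-j}w_2+\sum_{i\geq 0}\binom{-j}{i}\cY(I_iw_1,1)w_2.
\end{equation*}
The left side vanishes, so
\begin{equation}\label{eqn:transfer}
\varphi(w_1\otimes I_{-j}w_2)=\varphi(A_jw_1\otimes w_2),\qquad\text{where }A_j=-\sum_{i\geq 0}\binom{-j}{i}I_i.
\end{equation}
The operators $A_j$ on $M_1$ commute with each other, and $A_j+\eps(\mu')$ is a sum of operators that lower conformal weights.

Since $\eps$ is an algebra homomorphism, $s=\eps(S_k)$ is the coefficient of $z^k$ in $\exp(\sum_{j\geq 1}I_{-j}z^j/j)$. Let $\sigma$ be the coefficient of $z^k$ in $\exp(\sum_{j\geq 1}A_jz^j/j)$. Then \eqref{eqn:transfer} implies
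\begin{equation}\label{eqn:powers}
\varphi(w_1\otimes s^nw_2)=\varphi(\sigma^nw_1\otimes w_2)
\end{equation}
for all $n\in\NN$.

Up to operators that lower weights, $\sigma$ is the coefficient of $z^k$ in $(1-z)^{\eps(\mu')}$. This is $(-1)^k\binom{\eps(\mu')}{k}$, which is non-zero by hypothesis, so $\sigma$ is bijective on $M_1$. On the other hand, $s\in\Sigma$ because $\eps$ vanishes on $(\mu+k+1)B$. So $s$ annihilates $Qv$ and lowers the filtration of $M_2$ used in the proof of Theorem \ref{thm:irreducible}. Hence $s^nw_2=0$ for $n$ large, depending on $w_2$, and \eqref{eqn:powers} gives $\varphi(M_1\otimes w_2)=0$. As $w_2$ is arbitrary, this is a contradiction.

For the last assertion of the theorem, take $k=1$ and $\mu=\mu'=-2$ and use Corollary \ref{cor:contragredient}. The zero module then satisfies the universal property of the tensor product.
\end{proof}

\section{A self-contragredient example}\label{sec:self_dual}

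In this section, we prove Theorem \ref{thm:main4}. Let $\widehat{V}$ be the universal vertex algebra generated by vectors $L$, $K$, $G$, $T$, $J$, $U$ of weights $2$, $1$, $2$, $2$, $1$, $-1$, respectively, with $\lambda$-brackets
\begin{align*}
[L_\lambda L] & =(\partial+2\lambda)L, & [L_\lambda K] & =(\partial+\lambda)K, & [L_\lambda G] & =(\partial+2\lambda)G,\\
[L_\lambda T] & =(\partial+2\lambda)T+\lambda^3\vac, & [L_\lambda J] & =(\partial+\lambda)J, & [L_\lambda U] & =(\partial-\lambda)U,\\
[K_\lambda G] & =G, & [K_\lambda J] & =\lambda\vac, & [K_\lambda U] & =-U,
\end{align*}
and $[G_\lambda U]=\vac$. All brackets not determined by these and skew-symmetry are zero. These formulas define a Lie conformal algebra because the modes of $L$, $K$, and $G$ form the Lie algebra of vector fields, functions, and translations of $U$, acting on the commuting fields by the affine transformations
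\begin{align}
L:\quad & \delta T=\epsilon T'+2\epsilon'T+\epsilon''',\qquad\delta J=(\epsilon J)',\qquad\delta U=\epsilon U'-\epsilon'U,\label{eqn:var_L}\\
K:\quad & \delta J=\epsilon',\qquad\delta U=-\epsilon U,\label{eqn:var_K}\\
G:\quad & \delta U=\epsilon.\nonumber
\end{align}
Here $\epsilon$ is a Laurent polynomial in $z$, and primes denote derivatives.

Set $D=\partial+J$ and define the weight-$2$ vector
\begin{equation*}
W=D^3U+2T\,DU+(\partial T)U,
\end{equation*}
where products are taken in the commutative subalgebra generated by $T$, $J$, and $U$. Let $V\subseteq\widehat{V}$ be the subalgebra generated by $L$, $K$, $G$, $T$, $J$, and $W$.

\begin{prop}\label{prop:self_dual}
With conformal vector $L$, the algebra $V$ is a simple self-contragredient vertex operator algebra of CFT type, freely generated by these six vectors. In particular, $X_V=\CC^6$.
\end{prop}
\begin{proof}
Let $\cB u=u'''+2Tu'+T'u$. If $\delta u=\epsilon u'-\epsilon'u$ and $\delta T$ is as in \eqref{eqn:var_L}, then
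\begin{align*}
\delta(u''') & =\epsilon u''''+2\epsilon'u'''-2\epsilon'''u'-\epsilon''''u,\\
\delta(2Tu') & =2(\epsilon T'+2\epsilon'T+\epsilon''')u'+2T(\epsilon u''-\epsilon''u),\\
\delta(T'u) & =(\epsilon T''+3\epsilon'T'+2\epsilon''T+\epsilon'''')u+T'(\epsilon u'-\epsilon'u).
\end{align*}
Adding these gives the classical covariance property $\delta(\cB u)=\epsilon(\cB u)'+2\epsilon'\cB u$.

Now adjoin an invertible element $g$ with $g'=Jg$, so that $W=g^{-1}\cB(gU)$. The variations \eqref{eqn:var_L} and \eqref{eqn:var_K} extend by $\delta g=\epsilon g'$ and $\delta g=\epsilon g$, respectively. It follows that
\begin{equation*}
[L_\lambda W]=(\partial+2\lambda)W,\qquad[K_\lambda W]=-W.
\end{equation*}
From the definition of $W$, we also have
\begin{equation*}
[G_\lambda W]=(\lambda+D)^3\vac+2T(\lambda+J)+\partial T,
\end{equation*}
which is a differential polynomial in $T$ and $J$ with constant term $\lambda^3$.

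So the normally ordered products of the six vectors and their derivatives span a subalgebra, and $V$ is strongly generated by them. Thus $V$ is a vertex operator algebra of CFT type. Lemma \ref{lem:simple}, with $(y^1,y^2,y^3)=(L,K,G)$ and $(x^1,x^2,x^3)=(T,J,W)$, shows that $V$ is simple and freely generated. Finally, $V_1=\CC J\oplus\CC K$ is annihilated by $L_1$, so $V$ is self-contragredient by \cite{Li1}.
\end{proof}

To construct the module, consider the Lie subalgebra spanned by the central element, the positive modes of the six generators of $\widehat{V}$, and $T_{-1}$, $T_0$, $J_0$, $U_0$. Its commutators lie in the span of $T_0$ and the positive modes. So it has a one-dimensional module $\CC v$ on which the central element acts by $1$, the positive modes act by $0$, and
\begin{equation*}
T_{-1}v=T_0v=0,\qquad J_0v=-2v,\qquad U_0v=v.
\end{equation*}
The induced module $\widehat{M}$ is a weak $\widehat{V}$-module. It is $\NN$-graded, and $\widehat{M}(0)$ is generated from $v$ by $L_0$, $K_0$, and $G_0$. On $\widehat{M}(0)$, the operators $T_{-1}$, $T_0$, and $J_0+2$ vanish, while $U_0-1$ is locally nilpotent. Since $D^3z=-6z^{-2}$ when $J=-2z^{-1}$, we have $W_0=-6U_0$ on $\widehat{M}(0)$.

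Let $M$ be the quotient of the $V$-submodule $V\cdot v\subseteq\widehat{M}$ by a graded submodule that is maximal among those not containing $v$. Then $M$ is an irreducible $\NN$-gradable $V$-module generated by $M(0)$. Moreover, $W_0+6$ is locally nilpotent on $M(0)$, so $W_0$ is bijective on $M(0)$. Theorem \ref{thm:main4} now follows from Proposition \ref{prop:self_dual} and the next result.

\begin{prop}
The element $f=\ov{J}^{\,3}+2\ov{T}\,\ov{J}\in R_V$ annihilates $\ov{M}$.
\end{prop}
\begin{proof}
On the vectors obtained from $\widehat{M}(0)$ by applying modes of $T$, $J$, and $U$, these commuting fields act as the series
\begin{equation*}
T(z)=\sum_{n\geq 2}T_{-n}z^{n-2},\qquad J(z)=-\frac{2}{z}+\sum_{n\geq 1}J_{-n}z^{n-1},\qquad U(z)=\sum_{n\geq 0}U_{-n}z^{n+1},
\end{equation*}
and $W$ acts as $W(z)=\sum_{n\geq 0}W_{-n}z^{n-2}$. Set $g(z)=z^{-2}\exp(\sum_{n\geq 1}J_{-n}z^n/n)$, so that $gW=\cB(gU)$. Let $\psi(z)$ be the power series solution of $\cB\psi=0$ with
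\begin{equation*}
\psi(0)=1,\qquad\psi'(0)=-J_{-1},\qquad\psi''(0)=J_{-1}^2.
\end{equation*}
Its coefficients are polynomials in $J_{-1}$ and the $T_{-n}$. Since $\cB$ is skew-adjoint for the residue pairing,
\begin{equation*}
r:=\Res_z\,\psi(z)g(z)W(z)=-\Res_z\,(\cB\psi)(z)g(z)U(z)=0
\end{equation*}
on $\widehat{M}(0)$. The first expression for $r$ is a polynomial in the modes of $T$, $J$, and $W$ only, so $r$ also annihilates $M(0)$.

These modes commute, so any monomial in them that involves $T_{-n}$ or $W_{-n}$ with $n\geq 3$, or $J_{-n}$ with $n\geq 2$, maps $M$ into $C_2(M)$. Setting these variables to zero, $r$ becomes
\begin{equation*}
\Res_z\,\phi(z)\left(W_0z^{-4}+W_{-1}z^{-3}+W_{-2}z^{-2}\right),\qquad\text{where }\phi(z)=e^{J_{-1}z}\psi(z).
\end{equation*}
The series $\phi$ satisfies $\phi(0)=1$, $\phi'(0)=\phi''(0)=0$, and
\begin{equation*}
\left(\left(\frac{d}{dz}-J_{-1}\right)^3+2T_{-2}\left(\frac{d}{dz}-J_{-1}\right)\right)\phi=0.
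\end{equation*}
Thus $\phi'''(0)=J_{-1}^3+2T_{-2}J_{-1}$, and the residue equals $\frac{1}{6}(J_{-1}^3+2T_{-2}J_{-1})W_0$. Since $W_0$ is bijective on $M(0)$, we conclude that $f$ annihilates the image of $M(0)$ in $\ov{M}$.

By Lemma \ref{lem:span}(2), $\ov{M}$ is generated from this image by the negative modes of the six generators. As the generators have weight at most $2$, each such mode acts on $\ov{M}$ by zero, by multiplication by an element of $R_V$, or by Poisson bracket with an element of $R_V$. The $\lambda$-brackets show that $\ov{J}$ and $\ov{T}$ are Poisson central, so all of these operators commute with $f$. Hence $f\cdot\ov{M}=0$.
\end{proof}

\end{document}
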